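\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}\,}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defi}[theorem]{Definition}

\begin{document}

\title{A Short Proof of Non-stationary Anderson Localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gorodetski and Kleptsyn proved spectral and dynamical localization for one-dimensional discrete Schr\"odinger operators whose potential has independent, uniformly bounded values with variances bounded away from zero. We give a short self-contained proof of this result, on the line and on the half-line. The only fact about random matrix products that it needs is that, at a fixed energy, the norm of a long transfer matrix is unlikely to be small, and we prove this directly. The argument also gives exponential dynamical localization in expectation.
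\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper contains an elementary proof of the localization theorems of Gorodetski and Kleptsyn \cite[Theorems 1.1 and 1.4]{GK25}, under their original assumptions. It uses no Lyapunov exponents or substitutes for them, no large deviation theorem, no Wegner estimate, and no multiscale analysis. Everything beyond basic measure theory and the spectral theorem is proved below.

\subsection{Localization in dimension one}

The prediction that disorder can trap a quantum particle goes back to Anderson \cite{An}. In dimension one it was confirmed for regular randomness by Goldsheid, Molchanov, Pastur \cite{GMP} and by Kunz and Souillard \cite{KuS}. Singular i.i.d.\ potentials, such as the Bernoulli one, were treated by Carmona, Klein, Martinelli \cite{CKM}, and later, by means of harmonic analysis, by Shubin, Vakilian, Wolff \cite{SVW}. Several single-scale proofs for the i.i.d.\ case are now available \cite{BDF,JZ,GK21,MS}. Potentials that are close to stationary were considered by Hurtado \cite{Hu23}, and the general bounded non-stationary case was settled in \cite{GK25}.

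The setting is as follows. Let $\Lambda$ be either $\Z$ or $\N=\{1,2,\dots\}$, and define $H$ on $\ell^2(\Lambda)$ by
\begin{equation}\label{e.oper}
[Hu](n)=u(n+1)+u(n-1)+V(n)u(n),
\end{equation}
with the Dirichlet condition $u(0)=0$ if $\Lambda=\N$. Throughout the paper the random variables $V(n)$, $n\in\Lambda$, are independent, and for some $K<\infty$ and $\eps>0$
\begin{equation}\label{e.assume}
|V(n)|\le K,\qquad \mathrm{Var}\,V(n)>\eps\qquad\text{for all } n\in\Lambda.
\end{equation}

\begin{theorem}[Spectral Localization, \cite{GK25}]\label{t.al}
Almost surely $H$ has pure point spectrum, and all its eigenfunctions decay exponentially.
\end{theorem}

The dynamical statement involves two notions from \cite{DJLS}.

\begin{defi}
We say that $H$ has \emph{semi-uniformly localized eigenfunctions (SULE)} if one can find an orthonormal eigenbasis $\{\phi_j\}$, sites $x_j\in\Lambda$, and $\alpha>0$ such that, for every $\xi>0$ and some $C_\xi<\infty$,
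\[
|\phi_j(y)|\le C_\xi e^{\xi|x_j|-\alpha|y-x_j|}\qquad\text{for all } j \text{ and } y.
\]
It has \emph{semi-uniform dynamical localization (SUDL)} if one can find $\alpha>0$ such that, for every $\xi>0$ and some $C_\xi<\infty$,
\[
\sup_{t\in\R}|\langle\delta_y,e^{-itH}\delta_x\rangle|\le C_\xi e^{\xi|x|-\alpha|y-x|}\qquad\text{for all } x \text{ and } y.
\]
\end{defi}

\begin{theorem}[Dynamical Localization]\label{t.dl}
Almost surely $H$ has SULE and SUDL. In addition, there are $c_1,C_1>0$, depending only on $K$ and $\eps$, such that
\begin{equation}\label{e.edl}
\E\sup_{t\in\R}|\langle\delta_y,e^{-itH}\delta_x\rangle|\le C_1e^{-c_1|x-y|}\qquad\text{for all } x,y\in\Lambda.
\end{equation}
\end{theorem}

\begin{remark}\
\begin{enumerate}[(a)]
\item The first assertion of Theorem~\ref{t.dl} is \cite[Theorem 1.4]{GK25}. The bound \eqref{e.edl} is not stated there; for i.i.d.\ potentials it is due to Ge and Zhao \cite{GZ}.
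\item The proof in \cite{GK25} starts from the non-stationary Furstenberg Theorem and large deviation estimates of \cite{GK22}. It then describes the projective dynamics as a function of the energy, using parts of \cite{GK21}. Zieber \cite{Zi} extended the result to a class of unbounded potentials; according to the account in \cite{Hu26}, that work also takes \cite{GK22} as a main input. Even in the i.i.d.\ case, the proofs in \cite{BDF,JZ,GK21,MS} start from positivity of the Lyapunov exponent and a large deviation theorem.
\item We reprove localization only. The parametric Furstenberg Theorem of \cite{GK25} and the exact decay rate found there are separate results, which we neither use nor recover.
\end{enumerate}
\end{remark}

\subsection{Transfer matrices and a two-point estimate}

Set
\[
\Sigma=[-K-2,K+2],\qquad M=2K+3.
\]
The spectrum of $H$ lies in $\Sigma$. For $E\in\R$ and $k\in\Z$ define $A_k=A_k(E)\in\SL(2,\R)$ by
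\[
A_k=\begin{pmatrix}E-V(k)&-1\\1&0\end{pmatrix}\ \text{ if } k\in\Lambda,
\qquad
A_k=\begin{pmatrix}M&0\\0&M^{-1}\end{pmatrix}\ \text{ if } k\notin\Lambda.
\]
The second case occurs only on the half-line, and it allows us to treat both choices of $\Lambda$ at once. For $E\in\Sigma$ we have $\|A_k\|=\|A_k^{-1}\|\le M$.

A \emph{solution at energy $E$} is a real sequence $u$, not necessarily in $\ell^2$, that satisfies $Hu=Eu$ at every site of $\Lambda$, with $u(0)=0$ if $\Lambda=\N$. Its \emph{orbit} is the sequence of vectors $(v_k)_{k\in\Z}$ determined by
\[
v_0=\binom{u(1)}{u(0)},\qquad v_k=A_kv_{k-1}\quad (k\in\Z).
\]
Thus $v_k=\binom{u(k+1)}{u(k)}$ for $k\in\Lambda$. On the half-line $v_0$ is horizontal, so
\begin{equation}\label{e.left}
v_{-k}=M^{-k}v_0\qquad\text{for } k\ge0,\ \text{ if }\Lambda=\N.
\end{equation}

Both localization theorems follow from the next statement. It says that, with high probability, no solution at any energy is large at each of two distant sites.

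\begin{theorem}[Two-point estimate]\label{t.main}
There are $c,C>0$, depending only on $K$ and $\eps$, with the following property. For any $x,y\in\Lambda$ there is an event $\mB_{x,y}$ of probability at most $Ce^{-c|x-y|}$, outside of which the orbit of every solution at every energy $E\in\Sigma$ satisfies
\begin{equation}\label{e.main}
\min(|v_x|,|v_y|)\le Ce^{-c|x-y|}\max_{|k-x|\le2|x-y|}|v_k|.
\end{equation}
\end{theorem}

\subsection{Ideas of the proof and plan of the paper}

Call an interval of sites \emph{slow} at energy $E$ if the product of the $A_k(E)$ over it has abnormally small norm. Theorem~\ref{t.main} comes from three facts.

First, at a fixed energy a long interval is unlikely to be slow (Section~\ref{s.norms}). We prove this by averaging the action of the matrices on $L^2(\R^2)$. This method goes back to Furstenberg \cite{Fu}. Quantitative bounds of this kind for Schr\"odinger matrices are due to Shubin, Vakilian, Wolff \cite{SVW}, and Goldsheid \cite{Go} treated non-stationary products by estimating a product of two averaged operators, as we do. The cone argument in Lemma~\ref{l.shear} is familiar from the study of property (T); see \cite{Bu,Sh}.

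Second, if a solution is not much smaller at $x$ than at the surrounding sites, then some long interval around $x$ is slow (Section~\ref{ss.peak}). This is a deterministic fact. It is a finite-length relative of the known principle that uniform exponential growth of norms rules out bounded orbits \cite{Yo,Zh,DFLY}, and its proof uses the classical reduction of order.

Third, two disjoint intervals are unlikely to be slow at a common energy (Section~\ref{ss.energy}). Here we borrow the endpoint argument of Macera and Sodin \cite[Section 2.3]{MS}, who applied it to Green functions.

The simplification comes from the second step, which is the contribution of this paper. On a prescribed interval, the growth of a solution depends on its direction, and one has to control angles between expanding and contracting directions. This is what large deviation bounds for individual vectors and Wegner estimates are used for. We instead let the solution choose the interval. Then only norms matter, and the choice costs a polynomial factor in a union bound.

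Theorems~\ref{t.al} and~\ref{t.dl} are deduced in Sections~\ref{s.spectral} and~\ref{s.dyn}. Appendix~\ref{a.shnol} recalls the standard proof of Shnol's Theorem.

\section{Norms of products at a fixed energy}\label{s.norms}

By an \emph{interval} we mean a set $I=(a,b]=\{a+1,\dots,b\}$ with integers $a<b$. We write $|I|=b-a$ and
\[
T_I(E)=A_b(E)\cdots A_{a+1}(E).
\]
We call $I$ \emph{admissible} if $|I\cap\Lambda|\ge|I|/2$; for $\Lambda=\Z$ this is no restriction. Set
\[
\gamma=\frac{\eps}{3200(K+1)^2}.
\]
Since $\eps<K^2$, we have $\gamma<1/3200$.

\begin{prop}\label{p.norm}
For every admissible interval $I$ and every $E\in\R$,
\[
\Prob\left(\|T_I(E)\|\le e^{2\gamma|I|}\right)\le2e^{-2\gamma|I|}.
\]
\end{prop}

We work in the real Hilbert space $L^2(\R^2)$. For $B\in\SL(2,\R)$ the operator $f\mapsto f\circ B$ is an isometry, and its adjoint is $f\mapsto f\circ B^{-1}$. Denote
\[
U_s=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad L_s=\begin{pmatrix}1&0\\s&1\end{pmatrix}.
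\]
No function is almost invariant under shears of both kinds:

\begin{lemma}\label{l.shear}
For every $g\in L^2(\R^2)$, at least one of the families $G=U$, $G=L$ satisfies
\[
\|g\circ G_s-g\|\ge\frac{|s|}{5(2+|s|)}\|g\|\qquad\text{for all } s\in\R.
\]
\end{lemma}

\begin{proof}
Let $\|g\|=1$. Exchanging the coordinates exchanges $U$ and $L$, so we may assume that the cone $\mC=\{|z_1|<|z_2|\}$ satisfies $\int_\mC g^2\ge\frac12$. Let $s\ne0$ and $N=\lceil2/|s|\rceil$. The map $U_s$ adds $s$ to the ratio $z_1/z_2$, so the cones $\mC$, $U_{Ns}\mC$, $U_{-Ns}\mC$ are pairwise disjoint. Hence for one of the two signs
\[
\int_\mC(g\circ U_{\pm Ns})^2=\int_{U_{\pm Ns}\mC}g^2\le\frac14.
\]
The triangle inequality in $L^2(\mC)$, followed by telescoping, gives
\[
\frac15<\frac1{\sqrt2}-\frac12\le\|g\circ U_{\pm Ns}-g\|\le N\|g\circ U_s-g\|.
\]
It remains to note that $N\le(2+|s|)/|s|$.
\end{proof}

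Fix $E\in\R$ and define operators $P_k$ on $L^2(\R^2)$ by $P_kf=\E(f\circ A_k)$. Then $\|P_k\|\le1$ and $P_k^*f=\E(f\circ A_k^{-1})$.

\begin{lemma}\label{l.gap}
If $k\in\Lambda$, then $\|P_kP_{k+1}\|\le q:=e^{-16\gamma}$.
\end{lemma}

\begin{proof}
Let $V'$ be an independent copy of $V$, with matrices $A_n'$. For $n\in\Lambda$ put $s_n=V'(n)-V(n)$. Then $|s_n|\le2K$, $\E s_n^2>2\eps$, and
\[
A_n(A_n')^{-1}=U_{s_n},\qquad A_n^{-1}A_n'=L_{s_n}.
\]
Independent copies $X,X'$ of a bounded random vector in a Hilbert space satisfy $\E\|X\|^2-\|\E X\|^2=\frac12\E\|X-X'\|^2$. Taking $X=g\circ A_k$ and $X=g\circ A_{k+1}^{-1}$, we get
\begin{align*}
\|g\|^2-\|P_kg\|^2&=\tfrac12\E\|g\circ U_{s_k}-g\|^2,\\
\|g\|^2-\|P_{k+1}^*g\|^2&=\tfrac12\E\|g\circ L_{s_{k+1}}-g\|^2.
\end{align*}
By Lemma~\ref{l.shear}, one of the right-hand sides is at least $\frac{\eps}{100(K+1)^2}\|g\|^2=32\gamma\|g\|^2$. As $1-32\gamma\le q^2$, every $g$ satisfies
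\[
\|P_kg\|\le q\|g\|\qquad\text{or}\qquad\|P_{k+1}^*g\|\le q\|g\|.
\]
Take $g=P_{k+1}f$. In the first case $\|P_kg\|\le q\|f\|$. In the second case
$\|g\|^2=\langle f,P_{k+1}^*g\rangle\le q\|f\|\|g\|$, and again $\|P_kg\|\le\|g\|\le q\|f\|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.norm}]
Let $I=(a,b]$. By independence, $\E(f\circ T_I)=P_{a+1}\cdots P_bf$. Grouping the factors with indices in $\Lambda$ into consecutive pairs, we obtain
\[
\|P_{a+1}\cdots P_b\|\le q^{(|I\cap\Lambda|-1)/2}\le e^{8\gamma}e^{-4\gamma|I|}\le2e^{-4\gamma|I|}.
\]
Let $f_R$ be the indicator of the disc $\{|z|\le R\}$, so that $\|f_R\|=R\sqrt\pi$. The quantity $\langle f_R\circ T_I,f_1\rangle$ is nonnegative, and it equals $\pi$ when $\|T_I\|\le R$. Therefore
\[
\pi\,\Prob(\|T_I\|\le R)\le\langle P_{a+1}\cdots P_bf_R,f_1\rangle\le2e^{-4\gamma|I|}\pi R.
\]
Now take $R=e^{2\gamma|I|}$.
\end{proof}

\section{Slow intervals: proof of Theorem~\ref{t.main}}\label{s.slow}

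\begin{defi}
An interval $I$ is \emph{slow at energy $E$} if $\|T_I(E)\|\le e^{2\gamma|I|}$.
\end{defi}

\subsection{From solutions to slow intervals}\label{ss.peak}

In this subsection the potential is fixed, and $(v_k)$ is the orbit of a solution at an energy $E\in\Sigma$.

\begin{lemma}[Reduction of order]\label{l.order}
Let $I=(a,b]$. If $|v_k|\ge1$ for all $a\le k\le b$, then
\[
\|T_I(E)\|\le(1+M|I|)\,|v_a|\,|v_b|.
\]
\end{lemma}

\begin{proof}
For $a\le k\le b$ let $w_k$ be the vector $v_k/|v_k|^2$ rotated by $\pi/2$, and let $B_k\in\SL(2,\R)$ have columns $v_k,w_k$. These are orthogonal and $|w_k|\le1\le|v_k|$, so $\|B_k\|=\|B_k^{-1}\|=|v_k|$.

For $k\in I$ the matrix $B_k^{-1}A_kB_{k-1}$ fixes $\binom10$ and has determinant one, so it equals $U_{t_k}$ for some $t_k\in\R$. Comparing second columns gives $A_kw_{k-1}=t_kv_k+w_k$. By orthogonality, $|t_k|\le|t_kv_k|\le|A_kw_{k-1}|\le M$. The claim follows from
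\[
T_I=B_b\,U_{t_{a+1}+\dots+t_b}\,B_a^{-1}\qquad\text{and}\qquad\|U_t\|\le1+|t|.\qedhere
\]
\end{proof}

Fix positive integers $D$ and $\ell_0$, depending only on $K$ and $\eps$, such that
\begin{equation}\label{e.const}
e^{\gamma D}\ge eM,\qquad M^2(1+Mn)\le e^{\gamma n}\quad\text{for all } n\ge2\ell_0.
\end{equation}

\begin{lemma}[A peak produces a slow interval]\label{l.peak}
Let $x\in\Lambda$, let $\ell\ge\ell_0$ be an integer, and suppose that
\begin{equation}\label{e.peak}
|v_x|>e^{-\ell}\max_{|k-x|\le D\ell}|v_k|.
\end{equation}
Then some admissible interval $I\subset(x-D\ell,x+D\ell]$ with $|I|\ge2\ell$ is slow at $E$.
\end{lemma}

\begin{proof}
Rescale the solution so that $|v_x|=M^\ell$. Since $\|A_k^{\pm1}\|\le M$, we have $|v_k|\ge1$ for $|k-x|\le\ell$. By \eqref{e.peak} and \eqref{e.const}, we have $|v_k|\le(eM)^\ell\le e^{\gamma D\ell}$ for $|k-x|\le D\ell$.

Let $[a,b]$ be the largest segment of integers that contains $x$, lies in $[x-D\ell,x+D\ell]$, and on which $|v_k|\ge1$. Put $I=(a,b]$; then $|I|\ge2\ell$. Either $b=x+D\ell$, and then $|v_b|\le e^{\gamma(b-x)}$, or $|v_{b+1}|<1$, and then $|v_b|<M$. The same alternative holds at $a$. In all cases
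\[
|v_a|\le Me^{\gamma(x-a)},\qquad|v_b|\le Me^{\gamma(b-x)}.
\]
By Lemma~\ref{l.order} and \eqref{e.const},
\[
\|T_I(E)\|\le M^2(1+M|I|)e^{\gamma|I|}\le e^{2\gamma|I|}.
\]

Admissibility has to be checked only when $\Lambda=\N$ and $a<0$. In that case \eqref{e.left} gives
\[
|v_k|\ge M^{-k}|v_0|=|v_{-k}|\ge1\qquad\text{for } 0\le k\le-a.
\]
Also $-a\le D\ell-x<x+D\ell$. By maximality $b\ge-a$, and so $|I\cap\N|=b\ge|I|/2$.
\end{proof}

\subsection{Elimination of the energy}\label{ss.energy}

\begin{lemma}\label{l.double}
If $I$ and $J$ are disjoint admissible intervals, then
\[
\Prob\left(\exists E\in\R:\ I\text{ and }J\text{ are both slow at }E\right)\le4|I|e^{-2\gamma|J|}+4|J|e^{-2\gamma|I|}.
\]
\end{lemma}

\begin{proof}
For $T\in\SL(2,\R)$ the sum of the squares of the entries is $\operatorname{tr}(T^*T)=\|T\|^2+\|T\|^{-2}$, a strictly increasing function of $\|T\|\ge1$. Hence $I$ is slow at $E$ exactly when
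\[
p_I(E):=\operatorname{tr}\left(T_I(E)^*T_I(E)\right)-e^{4\gamma|I|}-e^{-4\gamma|I|}\le0.
\]
Here $p_I$ is a polynomial of degree at most $2|I|$. It tends to $+\infty$ as $|E|\to\infty$, because the upper left entry of $T_I(E)$ has degree $|I\cap\Lambda|\ge1$. The same applies to $J$.

The set $\{p_I\le0\}\cap\{p_J\le0\}$ is therefore compact. If it is nonempty, then at its largest point one of the two polynomials vanishes. So either $J$ is slow at a real root of $p_I$, or $I$ is slow at a real root of $p_J$. (All these events are measurable, being projections of closed subsets of $[-K,K]^\Lambda\times\R$.)

Condition on the potential in $I\cap\Lambda$. This fixes the at most $2|I|$ real roots of $p_I$ and does not affect the law of the potential in $J\cap\Lambda$. By Proposition~\ref{p.norm}, applied at each root, the first possibility has probability at most $2|I|\cdot2e^{-2\gamma|J|}$. The second one is symmetric.
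\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Put $c=\gamma/D$, $d=|x-y|$, and $\ell=\lfloor d/(2D)\rfloor$. If $\ell<\ell_0$, then $cd<2\gamma\ell_0$. In this case \eqref{e.main} is trivial for $C\ge e^{2\gamma\ell_0}$, and we take $\mB_{x,y}=\emptyset$.

Let $\ell\ge\ell_0$. The windows $(x-D\ell,x+D\ell]$ and $(y-D\ell,y+D\ell]$ are disjoint. Each has at most $d$ sites, and hence at most $d^2$ subintervals. Let $\mB_{x,y}$ be the event that there are two admissible intervals of length at least $2\ell$, one in each window, that are slow at a common energy. By Lemma~\ref{l.double},
\[
\Prob(\mB_{x,y})\le d^4\cdot8d\,e^{-4\gamma\ell}\le8e^{4\gamma}d^5e^{-2cd}\le Ce^{-cd}
\]
for a suitable $C=C(K,\eps)$.

Outside $\mB_{x,y}$, Lemma~\ref{l.peak} shows that no solution at an energy in $\Sigma$ satisfies \eqref{e.peak} both at $x$ and at $y$. Since $D\ell\le d/2$, this gives
\[
\min(|v_x|,|v_y|)\le e^{-\ell}\max_{|k-x|\le2d}|v_k|.
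\]
Finally, $e^{-\ell}\le e^{1-d/(2D)}\le Ce^{-cd}$ once $C\ge e$.
\end{proof}

\section{Spectral Localization: proof of Theorem~\ref{t.al}}\label{s.spectral}

We first put Theorem~\ref{t.main} in an almost sure form. Let $\alpha=c/2$ and
\[
Z=\sum_{x,y\in\Lambda}(1+|x|)^{-2}e^{\alpha|x-y|}\mathbf 1_{\mB_{x,y}}.
\]
Then $\E Z<\infty$, so $Z$ is almost surely finite. Whenever it is, the orbit of every solution at every $E\in\Sigma$ satisfies, for all $x,y\in\Lambda$,
\begin{equation}\label{e.as}
\min(|v_x|,|v_y|)\le(C+Z)(1+|x|)^2e^{-\alpha|x-y|}\max_{|k-x|\le2|x-y|}|v_k|.
\end{equation}
Indeed, outside $\mB_{x,y}$ this follows from \eqref{e.main}, and on $\mB_{x,y}$ the factor in front of the maximum is at least $1$.

We use the following classical fact, proved in Appendix~\ref{a.shnol}.

\begin{theorem}[Shnol]\label{t.shnol}
For every potential bounded by $K$, the spectral measure of $H$ is carried by the set of $E\in\Sigma$ at which there is a nonzero solution with $|u(n)|=O(1+|n|)$.
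\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t.al}]
Assume $Z<\infty$, and let $u$ be a nonzero solution at $E\in\Sigma$ with $|u(n)|=O(1+|n|)$. Then $v_1\ne0$, and $|v_k|=O(1+|k|)$ on all of $\Z$; on the half-line we use \eqref{e.left} here. Apply \eqref{e.as} with $x=1$. The right-hand side is $O(|y|e^{-\alpha|y|})$ as $|y|\to\infty$, so it is eventually smaller than $|v_1|$. Hence
\[
|u(y)|\le|v_y|=O(|y|e^{-\alpha|y|}),
\]
and $E$ is an eigenvalue. By Theorem~\ref{t.shnol}, the spectral measure is carried by the countable set of eigenvalues, so the spectrum is pure point. The real and imaginary parts of any eigenfunction are bounded solutions, and therefore decay exponentially by the same estimate.
\end{proof}

\section{Dynamical Localization: proof of Theorem~\ref{t.dl}}\label{s.dyn}

\begin{proof}[Proof of Theorem~\ref{t.dl}]
Assume $Z<\infty$. By Section~\ref{s.spectral}, $H$ has an orthonormal basis of real eigenfunctions $\phi_j$. Let $(v^j_k)$ be the orbit of $\phi_j$. Normalization, Parseval's identity, and \eqref{e.left} give, for all $k\in\Z$,
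\begin{equation}\label{e.parseval}
|v_k^j|\le1,\qquad\sum_j|v_k^j|^2\le2.
\end{equation}

\textbf{SULE:} Since $v_k^j\to0$ as $|k|\to\infty$, the maximum of $|v^j_k|$ over $k\in\Z$ is attained at some $x_j$. We can take $x_j\in\Lambda$, because on the half-line $|v^j_k|\le|v^j_0|\le|v^j_1|$ for $k\le0$. Then \eqref{e.as} with $x=x_j$ gives
\[
|\phi_j(y)|\le|v^j_y|\le(C+Z)(1+|x_j|)^2e^{-\alpha|y-x_j|}.
\]
This implies SULE, since $(1+|x|)^2e^{-\xi|x|}$ is bounded for every $\xi>0$.

\textbf{SUDL:} Fix $x,y\in\Lambda$, and put $d=|x-y|$ and $m_j=\max_{|k-x|\le2d}|v_k^j|$. By \eqref{e.parseval}, $\sum_jm_j^2\le2(4d+1)$. Expanding in the eigenbasis, we get
\begin{equation}\label{e.corr}
Q(x,y):=\sup_t|\langle\delta_y,e^{-itH}\delta_x\rangle|\le\sum_j|v_x^j|\,|v_y^j|\le\sum_jm_j\min(|v^j_x|,|v^j_y|).
\end{equation}
Together with \eqref{e.as}, this yields
\[
Q(x,y)\le(C+Z)(1+|x|)^2(8d+2)e^{-\alpha d},
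\]
which implies SUDL with exponent $\alpha/2$.

\textbf{Decay in expectation:} The function $Q(x,y)$ is measurable, as the supremum may be taken over rational $t$, and it never exceeds $1$. Outside $\mB_{x,y}$ we can use \eqref{e.main} in \eqref{e.corr}. Hence
\[
\E Q(x,y)\le\Prob(\mB_{x,y})+C(8d+2)e^{-cd}\le C(8d+3)e^{-cd},
\]
and \eqref{e.edl} follows with $c_1=c/2$.
\end{proof}

\appendix

\section{Shnol's Theorem}\label{a.shnol}

The following argument is standard; compare \cite[Section 7]{Ki}.

\begin{proof}[Proof of Theorem~\ref{t.shnol}]
For $x,y\in\Lambda$ and Borel sets $S\subset\R$ put
\[
\rho_{x,y}(S)=\langle\delta_x,\mathbf 1_S(H)\delta_y\rangle\in\R,\qquad\rho=\sum_{x\in\Lambda}(1+|x|)^{-2}\rho_{x,x}.
\]
Then $\rho$ is a finite measure on $\Sigma$, and $\rho(S)=0$ if and only if $\mathbf 1_S(H)=0$. By the Cauchy--Schwarz inequality,
\[
|\rho_{x,y}(S)|\le\sqrt{\rho_{x,x}(S)\rho_{y,y}(S)}\le(1+|x|)(1+|y|)\rho(S).
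\]
So the densities $F_{x,y}=d\rho_{x,y}/d\rho$ exist and satisfy $|F_{x,y}|\le(1+|x|)(1+|y|)$ almost everywhere. The identity $\langle H\delta_x,\mathbf 1_S(H)\delta_y\rangle=\int_SE\,d\rho_{x,y}(E)$ shows that, for $\rho$-almost every $E$ and every $y$, the sequence $x\mapsto F_{x,y}(E)$ is a solution at energy $E$. At least one of these solutions is nonzero, because $\sum_y(1+|y|)^{-2}F_{y,y}=1$ almost everywhere.
\end{proof}

\end{document}
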